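\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks

\begin{document}

\title{Lepton mixing and the roots of \\ the charged-lepton mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-zero integer $n$ we construct renormalizable one-Higgs-doublet
models in which the $n$-th root of a charged-lepton mass ratio fixes ratios of
elements of the neutrino mass matrix. No vacuum alignment is needed. The earlier
models of this kind have $n=\pm1$ and almost coincide with two-zero textures.
For $n=2$, in contrast, the mass ratio can change the predicted
$\Delta m^2_{21}/\Delta m^2_{31}$ by a factor of two. We solve exactly, at tree
level, a model based on $\sqrt{m_e/m_\mu}$ that makes five predictions. With
present data it gives a normal mass ordering, $\delta=\pi$,
$\sin^2\theta_{23}=0.482\pm0.011$, and a sum of the neutrino masses of
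$61.6\pm0.2$\,meV. The required vacuum can be the unique global minimum of the
scalar potential, with all the new particles heavy.
\end{abstract}

\section{Introduction and notation}

This paper deals with renormalizable extensions of the Standard Model (SM) that
relate lepton mixing to the charged-lepton masses $m_e$, $m_\mu$, and $m_\tau$.
We keep the gauge group of the SM and its single scalar doublet $\phi$, which
has vacuum expectation value (VEV) $v\approx174$\,GeV. We add two complex scalar
singlets $\sigma_{1,2}$, with VEVs $w_{1,2}$, and some heavy $SU(2)$-singlet
leptons. The lepton doublets are $D_{L\psi}$, where $\psi=e,\mu,\tau$, and
$(\alpha,\beta,\gamma)$ stands for a permutation of $(e,\mu,\tau)$.

Let $M$ be the Majorana mass matrix of the light neutrinos in the basis of the
charged-lepton mass eigenstates. After a rephasing of the lepton fields,
\begin{equation}
M=V^\ast\,\mathrm{diag}(\hat m_1,\hat m_2,\hat m_3)\,V^\dagger,\qquad
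(\hat m_1,\hat m_2,\hat m_3)=(m_1,\,m_2e^{-i\alpha_{21}},\,m_3e^{-i\alpha_{31}}).
\label{diag}
\end{equation}
Here the $m_i$ are the neutrino masses, $\alpha_{21}$ and $\alpha_{31}$ are the
Majorana phases, and
\begin{equation}
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&
-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix},
\label{V}
\end{equation}
with $s_{ij}$, $c_{ij}$, and $t_{ij}$ denoting the sine, cosine, and tangent of
$\theta_{ij}$. We write $\Delta m^2_{ij}=m_i^2-m_j^2$,
$R=\Delta m^2_{21}/\Delta m^2_{31}$, and $m_{\rm sum}=m_1+m_2+m_3$.

Our starting point is the work of Jur\v ciukonis and Lavoura~\cite{JL}. They
found three-Higgs-doublet models in which $M$ is a
$\beta\leftrightarrow\gamma$ symmetric matrix rescaled by the VEVs that also
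give mass to the charged leptons. Their models predict
\begin{equation}
\left|\frac{M_{\beta\beta}}{M_{\gamma\gamma}}\right|=k^2,\qquad
\left|\frac{M_{\alpha\beta}}{M_{\alpha\gamma}}\right|=k,
\label{moduli}
\end{equation}
with $k=(m_\beta/m_\gamma)^{\pm1}$, together with one or two phase relations.
As those authors point out, the mass ratios are so small that the models can
scarcely be told apart from the two-zero textures of ref.~\cite{FGM}. Thus the
mass ratio itself is hardly tested. Furthermore, the model that they single out
needs $m_{\rm sum}\gtrsim150$\,meV, whereas ref.~\cite{DESI} finds
$m_{\rm sum}<64$\,meV at 95\% confidence level in the standard
cosmology.\footnote{The bound relaxes to about 160\,meV if dark energy evolves.
Some newer analyses in the standard cosmology~\cite{DESI2} give bounds close to,
or even below, the minimum of 59\,meV allowed by oscillations. For the present
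status of the two-zero textures see ref.~\cite{status}.}

We show that equations~\eqref{moduli} can be enforced with
$k=(m_\beta/m_\gamma)^{1/n}$ for any non-zero integer $n$. This yields
\emph{a viable model in which the charged-lepton mass ratio has an effect of
order one}. That model makes five predictions, instead of three or four, and its
$m_{\rm sum}$ is less than 3\,meV above the minimum. It is also free of the
light scalars and the domain walls of the potential studied in ref.~\cite{JL}.

We use several known tools besides the rescaling idea of ref.~\cite{JL}. They
are Froggatt--Nielsen chains~\cite{FN}, the seesaw mechanism for charged
fermions~\cite{universal}, and the double seesaw mechanism for
neutrinos~\cite{MV}. Charged-lepton masses quadratic in VEVs were considered by
Koide~\cite{Koide}. The number $\sqrt{m_e/m_\mu}$ is familiar from Fritzsch-type
textures~\cite{Fritzsch}, where it is a rotation angle of the charged leptons.
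There is no such rotation in our models, and the predictions are different.
Equations~\eqref{moduli} also differ from `scaling'~\cite{scaling}, in which the
scale factor is a free parameter.

Section~\ref{sec:models} contains the construction of the models and a formula
for their neutrino masses. Section~\ref{sec:specific} compares one model with
the data. Section~\ref{sec:potential} treats the scalars and the quarks, and
section~\ref{sec:conclusions} summarizes. Appendix~\ref{app:mono} proves a
monotonicity property used in section~\ref{sec:specific}, and
appendix~\ref{app:rg} discusses radiative corrections. Except in that last
appendix we work at tree level and at leading order in $v$ over the heavy masses.

\section{Models}\label{sec:models}

\subsection{Construction of the models}

All the models have a global symmetry $U(1)\times U(1)$, with charges
$(Q_1,Q_2)$. There are five right-handed neutrinos: $\nu_{R\beta}$,
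$\nu_{R\gamma}$, and three fields $S_{R\psi}$. The charges are
\begin{equation}
\begin{array}{c|c|c}
\phi,\ D_{L\alpha},\ \alpha_R,\ S_{R\psi}&
\sigma_2,\ D_{L\beta},\ \nu_{R\beta}&
\sigma_1,\ D_{L\gamma},\ \nu_{R\gamma}\\ \hline
(0,0)&(0,1)&(1,0)
\end{array}
\label{charges}
\end{equation}
where $\alpha_R$ is the right-handed charged lepton of flavour $\alpha$.

Take first $n>0$ and let $r=\lceil n/2\rceil$. The flavour $\beta$ has a chain
of $SU(2)$ singlets $E_{\beta0},\dots,E_{\beta,2r}$ of electric charge $-1$. The
field $E_{\beta j}$ is right-handed for even $j$ and left-handed for odd $j$.
The chain therefore amounts to the usual right-handed lepton plus $r$
vector-like leptons. Its charges $q_j$ are defined by
\begin{equation}
q_0=(0,1),\qquad
q_j-q_{j-1}=\begin{cases}(0,1)&\text{for odd }j,\\(-1,0)&\text{for even }j,\end{cases}
\label{steps}
\end{equation}
except that $q_{2r}=q_{2r-1}$ when $n$ is odd. The flavour $\gamma$ has the same
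chain with $Q_1$ and $Q_2$ interchanged.

Let $X$ be the transformation that interchanges $\sigma_1$ with $\sigma_2$ and
every field labelled $\beta$ with the corresponding field labelled $\gamma$. Let
$CP$ be the ordinary, flavour-diagonal $CP$ transformation. We distinguish three
subclasses:
\begin{enumerate}
\item models invariant under $X$;
\item models invariant under the product of $X$ and $CP$;
\item models invariant under both $X$ and $CP$.
\end{enumerate}
\emph{We include all the invariant terms of dimensions three and four, and we
allow the scalar terms of dimensions one and two to break these symmetries
arbitrarily.} Such breaking needs no non-invariant counterterms of dimension
higher than two~\cite{Symanzik}, so the models are renormalizable.

In subclass~1 the charged-lepton terms are
\begin{align}
-\mathcal L_\ell={}&y_\alpha\overline{D_{L\alpha}}\,\phi\,\alpha_R
+y\left(\overline{D_{L\beta}}\,\phi\,E_{\beta0}
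+\overline{D_{L\gamma}}\,\phi\,E_{\gamma0}\right)\nonumber\\
&+\sum_{j\ \rm odd}\overline{E_{\beta j}}
\left(a_j\sigma_2E_{\beta,j-1}+b_j\sigma_1E_{\beta,j+1}\right)\nonumber\\
&+\sum_{j\ \rm odd}\overline{E_{\gamma j}}
\left(a_j\sigma_1E_{\gamma,j-1}+b_j\sigma_2E_{\gamma,j+1}\right)+\mathrm{H.c.}
\label{Ll}
\end{align}
For odd $n$, both $b_n\sigma_1$ and $b_n\sigma_2$ are to be replaced by a bare
mass $b_n$.

To see that no other term is allowed, consider $Q=Q_2-Q_1$. It is zero for the
flavour $\alpha$. It is $j+1$ for $E_{\beta j}$, except that the last two fields
have the same $Q$ when $n$ is odd, and it is the opposite for $E_{\gamma j}$.
A renormalizable term contains at most one scalar, which has $|Q|\le1$. The
left-handed singlets have $|Q|\ge2$, so each of them couples only to its two
neighbours in its own chain. Since $\phi$ has $Q=0$, each lepton doublet couples
only to the charged singlet displayed in equation~\eqref{Ll}. Hence \emph{the
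charged-lepton flavours do not mix}.

When the $\sigma_i$ acquire VEVs, each chain leaves one right-handed state
without a heavy mass. For the flavour $\beta$, its normalized components
$u_0,u_2,\dots,u_{2r}$ satisfy
\begin{equation}
a_jw_2u_{j-1}+b_jw_1u_{j+1}=0\qquad(j\ \text{odd}),
\label{null}
\end{equation}
and $m_\beta=|yu_0|\,v$. For the flavour $\gamma$ one interchanges $w_1$ and
$w_2$. Define
\begin{equation}
z\equiv w_1/w_2,\qquad k\equiv|z|.
\end{equation}
Each link~\eqref{null} multiplies the ratio of the values of $|u_0/u_{2r}|$ in
the two chains by $k^2$. A link with a bare mass multiplies it by $k$. Denoting
by $Z_\beta$ and $Z_\gamma$ the values of $|u_{2r}|$ in the two chains, we obtain
\begin{equation}
\frac{m_\beta}{m_\gamma}=k^n\,\frac{Z_\beta}{Z_\gamma}.
\label{ratio}
\end{equation}
For negative $n$ we use the chain for $|n|$ with the two steps in
equation~\eqref{steps} interchanged. This replaces $\sigma_1$ by $\sigma_2^\ast$
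and $\sigma_2$ by $\sigma_1^\ast$ in equation~\eqref{Ll}, so that
equation~\eqref{ratio} still holds.

We work in the usual Froggatt--Nielsen regime, where
$|u_j/u_{2r}|\le\epsilon\ll1$ for $j<2r$. Then
$1-r\epsilon^2/2\le Z_{\beta,\gamma}\le1$ and, up to that correction,
\begin{equation}
k=\left(m_\beta/m_\gamma\right)^{1/n}.
\label{k}
\end{equation}
For $|n|\le2$ there is only one link, $|u_0|^2+|u_2|^2=1$, and the correction is
known explicitly:
\begin{equation}
Z_\psi=\sqrt{1-\frac{m_\psi^2}{|y|^2v^2}}\qquad(\psi=\beta,\gamma).
\label{Z}
\end{equation}
For the muon, $1-Z_\mu<2\times10^{-5}$ whenever $|y|>0.1$.

We next consider the neutrinos. Let $\hat\psi$ be the image of $\psi$ under
$\beta\leftrightarrow\gamma$. The charges~\eqref{charges} allow only
\begin{align}
-\mathcal L_\nu={}&y_\nu\left(\overline{\nu_{R\beta}}\,\tilde\phi^\dagger D_{L\beta}
+\overline{\nu_{R\gamma}}\,\tilde\phi^\dagger D_{L\gamma}\right)
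+\sum_\psi f_\psi\,\overline{S_{R\psi}}\,\tilde\phi^\dagger D_{L\alpha}\nonumber\\
&+\sum_\psi\left(g_\psi\sigma_2\,\overline{\nu_{R\beta}}
+g_{\hat\psi}\sigma_1\,\overline{\nu_{R\gamma}}\right)C\,\overline{S_{R\psi}}^T
\nonumber\\
&+\frac12\sum_{\psi,\psi'}\mu_{\psi\psi'}\,
\overline{S_{R\psi}}\,C\,\overline{S_{R\psi'}}^T+\mathrm{H.c.},
\label{Lnu}
\end{align}
where $\tilde\phi=i\tau_2\phi^\ast$ and $C$ is the charge-conjugation matrix.
A Majorana term with two $\nu_R$ would need two scalars. The symmetry $X$
imposes $f_{\hat\psi}=f_\psi$ and $\mu_{\hat\psi\hat\psi'}=\mu_{\psi\psi'}$.

In the basis $(\nu_{R\beta},\nu_{R\gamma},S_{R\beta},S_{R\gamma},S_{R\alpha})$,
the heavy Majorana mass matrix factorizes as
\begin{equation}
M_R=W M_0 W,\qquad W=\mathrm{diag}(w_2,w_1,1,1,1).
\end{equation}
The matrix $M_0$ does not depend on the VEVs, is generically invertible, and is
invariant under $X$. The $5\times3$ Dirac mass matrix $M_D$ is invariant under
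$X$ too. With its columns in the order $(\beta,\gamma,\alpha)$, it satisfies
$W^{-1}M_D=M_DK$, where $K=\mathrm{diag}(1/w_2,1/w_1,1)$. The seesaw formula
therefore gives
\begin{equation}
M=-M_D^TM_R^{-1}M_D=KNK,\qquad N\equiv-M_D^TM_0^{-1}M_D.
\label{KNK}
\end{equation}
No hierarchy between the $\mu_{\psi\psi'}$ and the $w_i$ has been assumed. The
matrix $N$ is invariant under $X$, that is,
$N_{\beta\beta}=N_{\gamma\gamma}$ and $N_{\alpha\beta}=N_{\alpha\gamma}$.
Consequently,
\begin{equation}
M_{\beta\beta}=z^2M_{\gamma\gamma},\qquad M_{\alpha\beta}=z\,M_{\alpha\gamma}.
\label{main}
\end{equation}

The models impose no further relation. Indeed, let $g_\beta=g$ and $f_\alpha=f$
be the only non-zero $g_\psi$ and $f_\psi$. Inverting $M_0$, one finds
\begin{equation}
N_{\alpha\alpha}=-\frac{f^2v^2}{\mu_{\alpha\alpha}},\quad
N_{\alpha\beta}=\frac{fy_\nu v^2\mu_{\alpha\beta}}{g\,\mu_{\alpha\alpha}},\quad
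N_{\beta\psi}=\frac{y_\nu^2v^2}{g^2}
\left(\mu_{\beta\psi}-\frac{\mu_{\alpha\beta}^2}{\mu_{\alpha\alpha}}\right)
\label{converse}
\end{equation}
for $\psi=\beta,\gamma$. These equations may be solved in turn for the
$\mu_{\psi\psi'}$, given any $X$-invariant $N$ with $N_{\alpha\alpha}\neq0$.

In subclass~2, the couplings that were equal in subclass~1 become complex
conjugates of each other. Equation~\eqref{ratio} involves only their moduli and
is unchanged. Equation~\eqref{KNK} holds with
$N_{\hat\psi\hat\psi'}=N^\ast_{\psi\psi'}$. In subclass~3, all the couplings in
equations~\eqref{Ll} and~\eqref{Lnu} are real, and so is $N$. The phases in $K$
can be absorbed in the lepton fields.

We have thus shown that \emph{all three subclasses predict
equations~\eqref{moduli}, with $k$ given by equation~\eqref{k}, in every vacuum
with $vw_1w_2\neq0$}.

\subsection{Classification and solution of the models}

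A model is specified by the flavour $\alpha$, the integer $n$, and the subclass.
Equation~\eqref{KNK} gives the following complete lists of predictions.
\begin{enumerate}
\item Subclass~1 makes three predictions. They are equations~\eqref{main}, where
the phase of $z$ is free.
\item Subclass~2 makes four predictions. They are equations~\eqref{moduli} and
\begin{equation}
M_{\beta\beta}^\ast M_{\gamma\gamma}^\ast M_{\beta\gamma}^2\ge0,\qquad
\mathrm{Im}\left(M_{\alpha\alpha}^\ast M_{\beta\gamma}^\ast
M_{\alpha\beta}M_{\alpha\gamma}\right)=0.
\end{equation}
\item Subclass~3 makes five predictions, since the nine observables depend on
four real parameters. In the order $(\beta,\gamma,\alpha)$,
\begin{equation}
M=\begin{pmatrix}k^2a&d&kb\\d&a&b\\kb&b&c\end{pmatrix}.
\label{real}
\end{equation}
\end{enumerate}
Subclasses~1 and~2 with $n=\pm1$ reproduce the mass matrices of the twelve
models of ref.~\cite{JL}.

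Subclasses~1 and~3 can be solved in closed form. Consider the equation
\begin{equation}
M\begin{pmatrix}1\\-z\\0\end{pmatrix}=\lambda\begin{pmatrix}-z\\1\\0\end{pmatrix}.
\label{vector}
\end{equation}
Its second row defines $\lambda=M_{\beta\gamma}-zM_{\gamma\gamma}$. Its first and
third rows are then precisely equations~\eqref{main}. Multiplying by $V^T$ and
using equation~\eqref{diag}, we obtain the equivalent conditions
\begin{equation}
\hat m_i\left(V_{\beta i}^\ast-zV_{\gamma i}^\ast\right)
=\lambda\left(V_{\gamma i}-zV_{\beta i}\right),\qquad i=1,2,3.
\label{solution}
\end{equation}
(The rephasing needed for equation~\eqref{diag} changes only the phase of $z$.)
Thus \emph{both neutrino mass ratios and both Majorana phases are explicit
functions of $V$ and $z$}. At $z=0$ one recovers the known solution of the
corresponding two-zero texture~\cite{Xing}.

Equation~\eqref{solution} shows when the charged-lepton masses matter. For
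$\beta=e$, the mass $m_3$ is inversely proportional to
$|V_{e3}^\ast-zV_{\gamma3}^\ast|$. The departure from the texture is therefore
governed by $k\,|V_{\gamma3}/V_{e3}|\approx4.6\,k$. For $\gamma=\mu$ this is
$0.02$ if $n=1$, but $0.32$ if $n=2$.

It also fixes the mass ordering. Take $\beta=e$ and $k\le0.069$, which covers
$n=1,2$. For $0.4\le s_{23}^2\le0.6$, and for $\theta_{12}$ and $\theta_{13}$ in
their $3\sigma$ ranges~\cite{NuFit}, one has $|V_{\gamma3}/V_{e3}|>4$ and
$|V_{\gamma i}/V_{ei}|<1.4$ for $i=1,2$. The triangle inequality then gives
\begin{equation}
m_3>\frac{4-k}{1+4k}\,|\lambda|>3\,|\lambda|,\qquad
m_{1,2}<\frac{1.4+k}{1-1.4\,k}\,|\lambda|<1.7\,|\lambda|.
\end{equation}
These models \emph{require the normal ordering}.

\section{A specific model}\label{sec:specific}

We now take subclass~3 with $(\beta,\gamma,\alpha)=(e,\mu,\tau)$ and $n=2$. This
model has only two vector-like charged leptons. It predicts that $M$ is real and
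that, for a suitable choice of signs of the fields,
\begin{equation}
\frac{M_{ee}}{M_{\mu\mu}}=\frac{m_e}{m_\mu},\qquad
\frac{M_{e\tau}}{M_{\mu\tau}}=\sqrt{\frac{m_e}{m_\mu}}=k=0.0689.
\label{predi}
\end{equation}
The numerical value uses running masses; see appendix~\ref{app:rg}.

Since $M$ is real, $\eta\equiv\cos\delta=\pm1$. In the convention~\eqref{diag}
one has $z=\pm k$, and $\lambda$ is real. Let $\kappa=\eta z$ and
$\xi_i=\eta V_{\mu i}/V_{ei}$. From equation~\eqref{V},
\begin{equation}
\xi_1=-\frac{\eta\,t_{12}c_{23}+s_{13}s_{23}}{c_{13}},\qquad
\xi_2=\frac{\eta\,c_{23}/t_{12}-s_{13}s_{23}}{c_{13}},\qquad
\xi_3=\frac{s_{23}}{t_{13}}.
\label{xi}
\end{equation}
Equation~\eqref{solution} becomes
\begin{equation}
\hat m_i=\eta\lambda F_i,\qquad F_i\equiv\frac{\xi_i-\kappa}{1-\kappa\xi_i},
\label{F}
\end{equation}
and yields the sum rule
\begin{equation}
R=\frac{F_2^2-F_1^2}{F_3^2-F_1^2}.
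\label{sumrule}
\end{equation}
\emph{This relation among $R$, the three mixing angles, and $m_e/m_\mu$ contains
no continuous free parameter.} By equations~\eqref{converse}
and~\eqref{vector}, any of its solutions with $M_{\tau\tau}\neq0$ is realized in
the model.

Our inputs come from the global fit of ref.~\cite{NuFit} (normal ordering,
variant `ATM-IC23', errors symmetrized), which includes the recent JUNO
data~\cite{JUNO}:
\begin{equation}
\begin{aligned}
s_{12}^2&=0.3039\pm0.0055,&\Delta m^2_{21}&=(74.51\pm0.70)\,\mathrm{meV}^2,\\
s_{13}^2&=0.02240\pm0.00055,&\Delta m^2_{31}&=(2514\pm15)\,\mathrm{meV}^2.
\end{aligned}
\label{data}
\end{equation}
They give $R=0.02964\pm0.00033$. The predictions below follow by direct
evaluation of equations~\eqref{xi}--\eqref{sumrule}.

We fix the inputs at their central values and look for solutions with
$0.4\le s_{23}^2\le0.6$. This interval contains the $3\sigma$ range, which is
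$0.441$--$0.581$. On it, the right-hand side of equation~\eqref{sumrule}
decreases strictly with $\theta_{23}$ for each choice of signs, as we prove in
appendix~\ref{app:mono}. Its values at the endpoints are
\begin{equation}
\begin{array}{cc|cc}
\delta&\kappa&s_{23}^2=0.4&s_{23}^2=0.6\\ \hline
\pi&+k&0.0424&0.0180\\
\pi&-k&0.145&0.0736\\
0&+k&0.0240&0.0057\\
0&-k&0.0795&0.0356
\end{array}
\end{equation}
Only the first row brackets the measured $R$. Hence \emph{there is exactly one
solution, and it has $\delta=\pi$}. It lies between the two points
\begin{equation}
\begin{array}{c|ccc|c}
s_{23}^2&F_1&F_2&F_3&R\\ \hline
0.48&0.3163&-1.1794&6.5845&0.02984\\
0.49&0.3103&-1.1712&6.6857&0.02860
\end{array}
\label{bracket}
\end{equation}
and interpolation gives $s_{23}^2=0.4816$. Differentiating the sum rule there,
we find
\begin{equation}
\mathrm ds_{23}^2\approx-1.08\,\mathrm ds_{12}^2+17.2\,\mathrm ds_{13}^2
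-0.23\,\frac{\mathrm dR}{R}-0.21\,\frac{\mathrm dk}{k}.
\label{errors}
\end{equation}
The Majorana phases follow from the signs of the $F_i$. The mass scale follows
from $\lambda^2=\Delta m^2_{31}/(F_3^2-F_1^2)$, which gives
$|\lambda|=7.605$\,meV. Propagating the errors~\eqref{data} as if they were
uncorrelated, we obtain the five predictions
\begin{equation}
\begin{gathered}
s_{23}^2=0.482\pm0.011,\qquad m_1=(2.40\pm0.11)\,\mathrm{meV},\\
\delta=\pi,\qquad\alpha_{21}=\pi,\qquad\alpha_{31}=0.
\end{gathered}
\label{five}
\end{equation}
The other masses are $m_2=8.96$\,meV and $m_3=50.20$\,meV, so that
\begin{equation}
m_{\rm sum}=(61.6\pm0.2)\,\mathrm{meV}.
\end{equation}
As a check, we insert these values in equation~\eqref{diag} and reverse the sign
of the electron field. The result is
\begin{equation}
M=\begin{pmatrix}0.095&8.98&1.876\\8.98&19.99&27.23\\1.876&27.23&23.56\end{pmatrix}
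\mathrm{meV},
\label{numbers}
\end{equation}
which satisfies equations~\eqref{predi}. The effective mass for neutrinoless
double-beta decay, $|M_{ee}|\approx0.1$\,meV, is too small to be observed.

We have used $\theta_{23}$ only to choose the search interval, and we have not
used $\delta$ at all. Their measured values are~\cite{NuFit}
\begin{equation}
s_{23}^2=0.480^{+0.076}_{-0.015},\qquad\delta=\left(207^{+24}_{-38}\right)^\circ.
\end{equation}
Both agree with equations~\eqref{five} within $1\sigma$. The octant of
$\theta_{23}$ is not settled, though. The fit of ref.~\cite{Valencia} has
$\delta=(194^{+22}_{-20})^\circ$, but it prefers $s_{23}^2=0.546$ and allows the
first octant at slightly more than $1\sigma$. Moreover, we chose this model
knowing the present data, so the real test will come from future measurements.

The agreement depends on the square root. At the best-fit angles, with
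$\delta=\pi$ and $\kappa=+k$, equation~\eqref{sumrule} gives
\begin{equation}
\begin{array}{c|cccc|c}
&k=0&n=1&n=2&n=3&\text{measured}\\ \hline
R&0.063&0.061&0.0298&0.0035&0.0296
\end{array}
\end{equation}
The case $k=0$ is texture A$_2$ of ref.~\cite{FGM}. The mass ratio changes its
prediction by 4\% for $n=1$, which is the case of ref.~\cite{JL}, and \emph{by a
factor of two for $n=2$}.

The model also differs from texture A$_2$ followed by a Fritzsch-type $e$--$\mu$
rotation through the angle $\arctan k$. That construction gives the second
equation~\eqref{predi}, but it replaces the first one by
$M_{ee}=2kM_{e\mu}-k^2M_{\mu\mu}$. The matrix~\eqref{numbers} violates this
relation by a factor of twelve.

The analogous model with $(\beta,\gamma)=(e,\tau)$ has $k=0.0167$. It is
described by equations~\eqref{xi}--\eqref{sumrule} with
$s_{23}\leftrightarrow c_{23}$ and $\eta\to-\eta$ in the $\xi_i$. It has two
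solutions in our interval, $s_{23}^2\approx0.47$ and $s_{23}^2\approx0.54$. Both
have $\delta=\pi$ and a larger $m_{\rm sum}\approx68$\,meV.

\section{The scalar potential}\label{sec:potential}

\subsection{The quartic terms}

The potential has the same form in all our models. Let $x_0=\phi^\dagger\phi$
and $x_i=|\sigma_i|^2$. There is no invariant cubic term, and the most general
invariant quartic part is
\begin{equation}
\mathcal V_4(x_0,x_1,x_2)=\lambda_1x_0^2+\lambda_2\left(x_1^2+x_2^2\right)
+\lambda_3x_0\left(x_1+x_2\right)+\lambda_4x_1x_2.
\end{equation}
We take it to be a positive-definite quadratic form. Writing it in terms of
$x_0$ and $x_1\pm x_2$, one sees that this means
\begin{equation}
\lambda_1>0,\qquad2\lambda_2>\lambda_4,\qquad
\lambda_1\left(2\lambda_2+\lambda_4\right)>\lambda_3^2.
\label{positive}
\end{equation}
The soft part consists of a multiple of $x_0$ and an arbitrary real polynomial
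of degree two in the $\sigma_i$ and $\sigma_i^\ast$.

\subsection{The vacuum}

Given any non-zero $v$, $w_1$, and $w_2$, and any $m_\sigma^2>0$, consider
\begin{equation}
\mathcal V=\mathcal V_4\left(x_0-v^2,\,x_1-|w_1|^2,\,x_2-|w_2|^2\right)
+m_\sigma^2\sum_{i=1}^2\left|\sigma_i-w_i\right|^2.
\label{pot}
\end{equation}
This differs from $\mathcal V_4(x_0,x_1,x_2)$ only by terms of dimension at most
two, so it is an allowed potential. It is non-negative, and it vanishes only for
$\sigma_i=w_i$ and $\phi^\dagger\phi=v^2$. Therefore \emph{any desired vacuum can
be the global minimum, unique up to gauge transformations}. In particular, there
are no degenerate vacua to produce domain walls.

\subsection{The scalar masses}

Write $\phi^0=v+h/\sqrt2$ and
$\sigma_i=w_i\left[1+(\rho_i+i\zeta_i)/(\sqrt2\,|w_i|)\right]$. The quadratic
part of the potential~\eqref{pot} is
\begin{equation}
2\,\mathcal V_4\left(vh,\,|w_1|\rho_1,\,|w_2|\rho_2\right)
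+\frac{m_\sigma^2}{2}\sum_{i=1}^2\left(\rho_i^2+\zeta_i^2\right).
\end{equation}
This is positive definite, and $\mathcal V$ grows in every direction. The minimum
therefore remains unique and global under small changes of all the parameters,
so the special form~\eqref{pot} is not essential.

Four of the five physical scalars have masses of at least $m_\sigma$. For
$\lambda_3=0$ the fifth is $h$, with squared mass $4\lambda_1v^2$, and
$\lambda_1\approx0.13$ gives 125\,GeV. A small $\lambda_3$ mixes $h$ with the
$\rho_i$ through angles of order $\lambda_3v|w_i|/m_\sigma^2$. Taking
$m_\sigma$, the $|w_i|$, and the heavy-lepton masses large decouples all the new
particles. No quartic coupling has to grow in this limit, so perturbative
unitarity sets no upper bound on the scalar masses.

\subsection{Extension to the quark sector}

We take the quarks to be invariant under $U(1)\times U(1)$ and $X$. In
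subclass~1 their Yukawa couplings are just those of the SM.

In subclasses~2 and~3 those couplings are real. The Kobayashi--Maskawa phase can
then be generated as in ref.~\cite{BBP}. One adds a vector-like down-type quark
and a complex scalar singlet, both odd under a new $\mathbb Z_2$. A complex VEV
of that singlet produces a phase in the quark mixing matrix that is not
suppressed by the heavy scale. The $\mathbb Z_2$ forbids renormalizable couplings
of the new singlet to the leptons. Its quartic couplings only shift the VEVs, and
the results of section~\ref{sec:models} hold for arbitrary VEVs.

\section{Conclusions}\label{sec:conclusions}

We have constructed renormalizable models that predict
\begin{equation}
\left|\frac{M_{\beta\beta}}{M_{\gamma\gamma}}\right|
=\left(\frac{m_\beta}{m_\gamma}\right)^{2/n},\qquad
\left|\frac{M_{\alpha\beta}}{M_{\alpha\gamma}}\right|
=\left(\frac{m_\beta}{m_\gamma}\right)^{1/n}
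\end{equation}
for any non-zero integer $n$, together with one, two, or three conditions on the
phases. They have a single Higgs doublet and need no vacuum alignment. They take
the charged-lepton masses as inputs and do not explain them.

In the model based on $\sqrt{m_e/m_\mu}$, the mass ratio halves the predicted
$\Delta m^2_{21}/\Delta m^2_{31}$ and thereby brings it into agreement with
experiment. That model predicts a normal ordering, $\delta=\pi$,
$s_{23}^2=0.482\pm0.011$, and $m_{\rm sum}=61.6\pm0.2$\,meV. It would be refuted
by sizeable $CP$ violation in neutrino oscillations, by a $\theta_{23}$ well
inside the second octant, or by a signal in any planned search for neutrinoless
double-beta decay.

\appendix

\section{Monotonicity of the sum rule}\label{app:mono}

Let $\theta_{12}$ and $\theta_{13}$ have the central values~\eqref{data}, and let
$0.4\le s_{23}^2\le0.6$ and $|\kappa|\le0.069$. For either sign $\eta$,
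equations~\eqref{xi} give
\begin{equation}
0.30<|\xi_1|<0.62,\qquad0.85<|\xi_2|<1.29,\qquad4.17<\xi_3<5.12.
\end{equation}
Thus $1-\kappa\xi_i>0$, each $F_i$ has the sign of $\xi_i$, and
$|F_1|<0.67<0.82<|F_2|$. Moreover,
\begin{equation}
F_i'\equiv\frac{\partial F_i}{\partial\xi_i}
=\frac{1-\kappa^2}{(1-\kappa\xi_i)^2}>0,\qquad
\frac{F_2'}{F_1'}>\left(\frac{1-0.069\times0.62}{1+0.069\times1.29}\right)^2>0.77.
\end{equation}
Next,
\begin{equation}
-c_{13}\frac{\partial|\xi_1|}{\partial\theta_{23}}=t_{12}s_{23}-\eta s_{13}c_{23},
\qquad
-c_{13}\frac{\partial|\xi_2|}{\partial\theta_{23}}=\frac{s_{23}}{t_{12}}+\eta s_{13}c_{23}.
\end{equation}
Both quantities are positive. Since $t_{23}\ge\sqrt{2/3}$, the ratio of the second
one to the first is at least
\begin{equation}
\frac{t_{23}/t_{12}-s_{13}}{t_{12}t_{23}+s_{13}}>1.5.
\end{equation}
Because $1.5\times0.77>1$, $|F_2|$ decreases faster than $|F_1|$ when
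$\theta_{23}$ grows. It is also the larger of the two. Hence the positive
numerator of equation~\eqref{sumrule} decreases. The positive denominator
increases, since $F_3$ increases and $|F_1|$ decreases. The quotient is therefore
strictly decreasing.

\section{Radiative corrections}\label{app:rg}

The relations of section~\ref{sec:models} hold at the scale of the heavy
particles, so they involve running masses. The ratio $m_e/m_\mu$ of running
masses at a common scale is practically independent of that scale. To
leading-logarithmic order in QED it follows from the ratio of pole masses,
$0.004836$:
\begin{equation}
k^2=0.004836\left(1-\frac{3\alpha_{\rm em}}{2\pi}\ln\frac{m_\mu}{m_e}\right)
\approx0.00475.
\end{equation}
Using pole masses instead would lower the predicted $s_{23}^2$ by $0.002$.

Below the heavy scale the theory is the SM with the dimension-five neutrino mass
operator. Its one-loop running acts as
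$M_{\psi\psi'}\to I_0I_\psi I_{\psi'}M_{\psi\psi'}$, where all the factors are
positive and
\begin{equation}
\left|\ln I_\psi\right|=\frac{3}{32\pi^2}\int y_\psi^2\,\mathrm d\ln\mu,
\end{equation}
with $y_\psi=m_\psi/v$ and $\mu$ the renormalization scale~\cite{RG}. This
preserves the reality of $M$ and the form of equations~\eqref{main}. It only
multiplies $z$ by $I_\beta/I_\gamma$. In the model of section~\ref{sec:specific}
the factor $I_\tau$ drops out, and $I_e/I_\mu$ differs from unity by about
$10^{-7}$ or less.

There are also threshold corrections at the heavy scale. They are finite,
because the symmetry breaking is soft, and they are of the order of a loop factor
times logarithms of ratios of heavy masses. They depend on the heavy spectrum. We
have not computed them, and they are not included in the errors in
equations~\eqref{five}. For orientation, equation~\eqref{errors} shows that a
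2\% change of $k$ moves $s_{23}^2$ by $0.004$.

\begin{thebibliography}{99}

\bibitem{JL}
D.~Jur\v ciukonis and L.~Lavoura, \emph{Lepton mixing and the charged-lepton mass
ratios}, JHEP 03 (2018) 152 [arXiv:1712.04292].

\bibitem{FGM}
P.~H.~Frampton, S.~L.~Glashow, and D.~Marfatia, Phys.\ Lett.\ B 536 (2002) 79.

\bibitem{DESI}
W.~Elbers \emph{et al.} (DESI Collaboration), arXiv:2503.14744.

\bibitem{DESI2}
J.~Chaves-Montero \emph{et al.}, arXiv:2601.21432;
DESI Collaboration, arXiv:2607.27410.

\bibitem{status}
H.~Kitagawa, C.~Miyao, S.~Nishimura, and H.~Otsuka, arXiv:2607.08384.

\bibitem{FN}
C.~D.~Froggatt and H.~B.~Nielsen, Nucl.\ Phys.\ B 147 (1979) 277.

\bibitem{universal}
Z.~G.~Berezhiani, Phys.\ Lett.\ B 129 (1983) 99;
A.~Davidson and K.~C.~Wali, Phys.\ Rev.\ Lett.\ 59 (1987) 393.

\bibitem{MV}
R.~N.~Mohapatra and J.~W.~F.~Valle, Phys.\ Rev.\ D 34 (1986) 1642.

\bibitem{Koide}
Y.~Koide, Mod.\ Phys.\ Lett.\ A 5 (1990) 2319.

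\bibitem{Fritzsch}
H.~Fritzsch, Phys.\ Lett.\ B 70 (1977) 436;
M.~Fukugita, M.~Tanimoto, and T.~Yanagida, Prog.\ Theor.\ Phys.\ 89 (1993) 263;
Z.-z.~Xing and H.~Zhang, hep-ph/0304234.

\bibitem{scaling}
R.~N.~Mohapatra and W.~Rodejohann, hep-ph/0608111;
R.~Samanta, P.~Roy, and A.~Ghosal, arXiv:1604.06731.

\bibitem{Symanzik}
K.~Symanzik, Commun.\ Math.\ Phys.\ 16 (1970) 48;
S.~Coleman, \emph{Aspects of Symmetry} (Cambridge University Press, 1985),
chapter~4.

\bibitem{Xing}
Z.-z.~Xing, Phys.\ Lett.\ B 530 (2002) 159.

\bibitem{NuFit}
I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro,
and T.~Schwetz, \emph{NuFit 7.0}, arXiv:2612.27390, table~2.

\bibitem{JUNO}
JUNO Collaboration, arXiv:2609.37895.

\bibitem{Valencia}
M.~Beccaria, D.~V.~Forero, P.~Mart\'\i nez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola,
and J.~W.~F.~Valle, arXiv:2612.18488.

\bibitem{BBP}
L.~Bento, G.~C.~Branco, and P.~A.~Parada, Phys.\ Lett.\ B 267 (1991) 95.

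\bibitem{RG}
J.~R.~Ellis and S.~Lola, Phys.\ Lett.\ B 458 (1999) 310;
S.~Antusch, M.~Drees, J.~Kersten, M.~Lindner, and M.~Ratz,
Phys.\ Lett.\ B 519 (2001) 238.

\end{thebibliography}

\end{document}
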